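\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[hscale=0.74,vscale=0.78,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\solver}[1]{\texttt{solver[}#1\texttt{]}}
\newcommand{\pass}[1]{\texttt{pass[}#1\texttt{]}}

\begin{document}
\title[Optimal complexity for FBSDEs of McKean--Vlasov type]{The Optimal Number of Picard Iterations for FBSDEs of McKean--Vlasov Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many forward-backward passes are needed to solve a fully coupled McKean--Vlasov FBSDE with Lipschitz coefficients and a Lipschitz decoupling field. To reach accuracy $\eps$ with $N$ levels, the continuation method of Chassagneux, Crisan and Delarue uses of order $(\log 1/\eps)^N$ passes. By ordering the Picard iterations like the moves of the Tower of Hanoi, we reduce this to $O(2^N\log 1/\eps)$. We prove a matching lower bound for all algorithms, deterministic or randomized. For weak coupling, even the constants in the exponents agree. For deterministic algorithms, exponential dependence on the horizon persists in fixed dimension with a scalar backward component. We also give an implementable version of the method, of order $1/2$ in time and of cost polynomial in $1/\eps$.
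\end{abstract}
\maketitle

\section{Introduction}

The equations considered here come from the master equation
\begin{align*}
&\partial_t\cU+b\cdot\partial_x\cU+\tfrac12{\rm Tr}[\sigma\sigma^\dagger\partial^2_{xx}\cU]+f\\
&\qquad+\int\Big(b(v)\cdot\partial_\mu\cU(v)+\tfrac12{\rm Tr}[\sigma\sigma^\dagger(v)\,\partial_v\partial_\mu\cU(v)]\Big)d\mu(v)=0,\qquad \cU(T,\cdot)=g,
\end{align*}
which governs mean field games and mean field control problems \cite{CD}. The unknown $\cU(t,x,\mu)$ is defined on $[0,T]\times\R^d\times\mathcal P_2(\R^d)$, and the coefficients depend on it. Writing $[\cdot]$ for the law of a random variable, the characteristics of this equation are
\begin{equation}\label{fbsde}
\begin{aligned}
dX_t&=b(t,X_t,Y_t,[X_t,Y_t])\,dt+\sigma(t,X_t,Y_t,[X_t,Y_t])\,dW_t, & X_0&=\xi,\\
dY_t&=-f(t,X_t,Y_t,Z_t,[X_t,Y_t])\,dt+Z_t\,dW_t, & Y_T&=g(X_T,[X_T]),
\end{aligned}
\end{equation}
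and $\cU$ is their decoupling field: $Y_t=\cU(t,X_t,[X_t])$. Our aim is to compute $\cU(0,\xi,[\xi])$.

Picard iterations for \eqref{fbsde} converge only in small time. Chassagneux, Crisan and Delarue \cite{CCD} overcame this by cutting $[0,T]$ into $N$ intervals of length $\delta$ and nesting $J$ iterations per interval. Their main result \cite[Theorem 7 and Corollary 11]{CCD} bounds the error by a multiple of $(C\delta)^{J-1}+h^{1/2}\delta^{-1}$, where $h$ is the time step, provided $\cU$ is a classical solution with controlled derivatives. The method evaluates $g$ at $J^N$ measures, that is, at about $(\log1/\eps)^N$ measures for accuracy $\eps$. It runs on a tree whose size is exponential in $1/h$. The authors single out the exponential growth in $T$ as its main drawback.

Variants of the method are implemented in \cite{A,AL,MO}, and \cite{A} already reuses the current iterate between calls. Under monotonicity conditions, geometric convergence of an extragradient method is proved in \cite{Me}, and error estimates are given in \cite{MO,RSZ1}. Deep learning methods are studied in \cite{HHL}. We know of no lower bound on the cost of solving \eqref{fbsde} in terms of $T$.

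We assume only that the coefficients and $\cU$ are Lipschitz continuous. Let $\rho\le1$ be the Lipschitz constant of the forward equation with respect to $Y$, and let $\lambda$ bound the growth rates of the two uncoupled equations. Let $Q$ be the least number of measures at which $g$ must be evaluated to guarantee accuracy $\eps$, whatever the dimension. Our main result, Theorem \ref{main}, states that
\begin{equation}\label{headline}
Q=2^{\Theta(\cN)}\,\frac{\log(1/\eps)}{\log(2/\rho)},\qquad \cN=\frac{2\lambda T}{\log(2/\rho)},
\end{equation}
and that the exponent is $(1+o(1))\cN$ as $\rho\to0$ and $\cN\to\infty$. The upper bound is attained by a recursion that calls the next level twice. The lower bound holds for all randomized algorithms and already for linear equations. So the power $N$ on $\log(1/\eps)$ can be removed, whereas the exponential growth in $T$ cannot. Theorem \ref{fixeddim} shows that this growth is not an effect of high dimension. Theorem \ref{implemented} recovers the rate $h^{1/2}$ of \cite{CCD} without any differentiability, at a cost polynomial in $1/\eps$.

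Several ingredients are borrowed. The levels come from \cite{CCD}, as does the use of $Y-\cU(\cdot,X,[X])$ to measure the error, which goes back to \cite{MPY}. The recursion has the shape of a multigrid W-cycle. The lower bounds follow the tradition of chain constructions and resisting oracles \cite{NY,PR}, and the nested fixed points of Section \ref{sec:fixed} are related to the one-permutation contractions of \cite{FGMS}.

Section \ref{sec:algo} describes the algorithm and analyses it in continuous time. Section \ref{sec:scheme} treats the implemented scheme, and Section \ref{sec:opt} proves optimality. Two auxiliary estimates are in the appendix.

\section{A new recursion for coupled forward backward systems}\label{sec:algo}

In \eqref{fbsde}, $X$ and the Brownian motion $W$ take values in $\R^d$, and $Y$ takes values in $\R^m$. The filtration is generated by $W$ and an independent atomless $\sigma$-field $\mathcal F_0$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$, and we equip $\mathcal P_2$ with the distance $\mathcal W_2$. For random variables we abbreviate $b_t(X,Y)=b(t,X,Y,[X,Y])$, and likewise $\sigma_t(X,Y)$, $f_t(X,Y,Z)$ and $\cU_t(X)$.

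\medskip\noindent\textbf{Assumptions.}

\noindent- $(H0)$: The functions $b,\sigma,f,g$ are measurable, $\Lambda$-Lipschitz in all variables except time, and bounded by $\Lambda$ at the origin (the measure being $\delta_0$).

\noindent- $(H1)$: There is a measurable function $\cU$, $\Lambda$-Lipschitz in $(x,\mu)$ and with $\cU(T,\cdot)=g$, with the following property. For all $t$ and $\xi\in L^2(\mathcal F_t)$, the system \eqref{fbsde} started from $\xi$ at time $t$ has a square-integrable solution with $Y_s=\cU_s(X_s)$ for all $s\in[t,T]$.

\noindent- $(H2)$: For some $\rho\in(0,4\Lambda]$ and $\lambda>0$, and all square-integrable arguments,
\begin{align*}
&\|b_t(X,Y)-b_t(X,Y')\|+\|\sigma_t(X,Y)-\sigma_t(X,Y')\|\le\rho\|Y-Y'\|,\\
&2\langle X-X',b_t(X,Y)-b_t(X',Y)\rangle+\|\sigma_t(X,Y)-\sigma_t(X',Y)\|^2\le2\lambda\|X-X'\|^2,\\
&2\langle Y-Y',f_t(X,Y,Z)-f_t(X,Y',Z')\rangle\le2\lambda\|Y-Y'\|^2+\|Z-Z'\|^2 .
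\end{align*}

\begin{remark}
Condition $(H2)$ only names two constants: it follows from $(H0)$ with $\rho=4\Lambda$ and $\lambda=2\Lambda+2\Lambda^2$. The hypotheses of \cite{CCD} imply $(H0)$--$(H1)$. Here $\sigma$ may also be unbounded and depend on $Y$, and $\cU$ need not be differentiable.
\end{remark}

We denote by $C$ constants depending only on $\Lambda$ and $\lambda$, and by $K$ constants of the form $e^{C(1+T)}$. Both may change from line to line.

\subsection{Description}
Let $N\ge1$, $\delta=T/N$ and $r_k=k\delta$. The algorithm stores one square-integrable progressive process $Y$, called the \emph{input}, and the solution $X$ of the forward equation in \eqref{fbsde} driven by this input. Initially $Y=0$. Given $X$, let $(\hat Y,\hat Z)$ solve the backward equation
\[
d\hat Y_t=-f_t(X_t,\hat Y_t,\hat Z_t)\,dt+\hat Z_t\,dW_t,\qquad \hat Y_T=g(X_T,[X_T]).
\]
The operation $\pass{k}$ is one plain Picard iteration on $[r_k,T]$. It replaces $Y$ by $\hat Y$ on that interval and recomputes $X$. The operation $\solver{N}$ does nothing, and for $k<N$ we define
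\[
\solver{k}:\qquad \solver{k+1};\quad \pass{k};\quad \solver{k+1}.
\]
The stored processes are never reset. A \emph{cycle} is one call of $\solver{0}$ and consists of $2^N-1$ passes. For $N=3$, their levels are $2,1,2,0,2,1,2$. After $J$ cycles we return $(X,\hat Y,\hat Z)$. In all, $g$ has then been evaluated at no more than $J2^N$ measures.

\subsection{Analysis without discretization}
For an input $Y$, put
\[
E_t=Y_t-\cU_t(X_t),\qquad D_t=\hat Y_t-\cU_t(X_t).
\]
If $\pass{k}$ turns $X$ into $X'$, put $F_t=\cU_t(X'_t)-\cU_t(X_t)$. The pass leaves $E$ unchanged before $r_k$ and replaces it by $D-F$ on $[r_k,T]$. For $\gamma>\lambda$ we use a strong norm and a weak norm,
\[
\|E\|_{\pm,k}^2=\int_{r_k}^Te^{\pm2\gamma(t-r_k)}\|E_t\|^2dt .
\]
The analysis rests on the two inequalities
\begin{equation}\label{P}
\|D\|_{+,k}\le\omega\|E\|_{+,k}+\eta,\qquad \|F\|_{-,k}\le\omega\|D-E\|_{-,k}+\eta .
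\end{equation}
The term $\eta$ will account for discretization in Section \ref{sec:scheme}.

\begin{proposition}\label{onepass}
Under $(H0)$--$(H2)$, every pass satisfies \eqref{P} with $\eta=0$ and
\[
\omega=\frac{C\rho}{\sqrt{\kappa(\gamma-\lambda)}},\qquad\kappa=\min(1,\gamma-\lambda).
\]
\end{proposition}

\begin{proof}
Consider two forward solutions that coincide at time $r$, and write $\Delta$ for differences. It\^o's formula, $(H0)$ and $(H2)$ give
\[
\tfrac{d}{dt}\|\Delta X_t\|^2\le2\lambda\|\Delta X_t\|^2+C\rho\|\Delta X_t\|\|\Delta Y_t\|+\rho^2\|\Delta Y_t\|^2 .
\]
By the inequalities of Young and Gronwall,
\begin{equation}\label{fwd}
\|\Delta X_t\|^2\le\frac{C\rho^2}{\kappa}\int_r^te^{(2\lambda+\kappa)(t-s)}\|\Delta Y_s\|^2ds .
\end{equation}
In $\pass{k}$ we have $\Delta Y=D-E$ on $[r_k,T]$ and $\|F_t\|\le2\Lambda\|\Delta X_t\|$. Since $2\gamma-2\lambda-\kappa\ge\gamma-\lambda$, Fubini's theorem yields the second inequality in \eqref{P}.

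Now fix $t$, let $t'=\min(t+1,T)$, and let $(X^*,Y^*,Z^*)$ be the solution started from $X_t$ at time $t$. We have $\|Y_s-Y^*_s\|\le\|E_s\|+2\Lambda\|X_s-X_s^*\|$. Hence \eqref{fwd} with $\kappa=1$ and Gronwall's lemma give
\[
\sup_{t\le s\le t'}\|X_s-X_s^*\|^2\le C\rho^2\int_t^{t'}\|E_s\|^2ds .
\]
It\^o's formula and the last line of $(H2)$ give
\[
\|\hat Y_t-Y_t^*\|\le e^{\lambda}\Big(\|\hat Y_{t'}-Y^*_{t'}\|+2\Lambda\int_t^{t'}\|X_s-X^*_s\|ds\Big).
\]
The left-hand side is $\|D_t\|$, and $\|\hat Y_{t'}-Y^*_{t'}\|\le\|D_{t'}\|+2\Lambda\|X_{t'}-X^*_{t'}\|$. Therefore
\[
\|D_t\|\le e^\lambda\|D_{t'}\|+C\rho\Big(\int_t^{t'}\|E_s\|^2ds\Big)^{1/2}.
\]
We iterate this until we reach $D_T=0$. The Cauchy--Schwarz inequality with weights $e^{-\kappa j}$ then gives
\begin{equation}\label{bwd}
\|D_t\|^2\le\frac{C\rho^2}{\kappa}\int_t^Te^{(2\lambda+\kappa)(s-t)}\|E_s\|^2ds .
\end{equation}
Fubini's theorem yields the first inequality in \eqref{P}.
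\end{proof}

The next result says that $\solver{k}$ turns a bound in the weak norm into a bound in the strong norm. This is why two recursive calls suffice.

\begin{proposition}\label{cycle}
Let $\theta=e^{\gamma\delta}$. Assume that every pass satisfies \eqref{P} and that $q:=\omega\theta^2\le1/20$. Define $\eta_N=0$ and $\eta_k=2\theta\eta_{k+1}+6\theta^2\eta$. If $\solver{k}$ is entered with $\|E\|_{-,k}=a$, then on exit
\[
\|E\|_{+,k}\le10qa+\eta_k .
\]
At every intermediate stage, $\|E\|_{-,k}\le(N-k)(a+\eta_k)$.
\end{proposition}

\begin{proof}
We use backward induction, the case $k=N$ being trivial. Split any process into its head $E^0$, supported on $[r_k,r_{k+1})$, and its tail $E^1$, supported on $[r_{k+1},T]$. Then
\[
\|E^0\|_{+,k}\le\theta^2\|E^0\|_{-,k},\qquad\|E^1\|_{\pm,k}=\theta^{\pm1}\|E\|_{\pm,k+1},\qquad\|E\|_{-,k}\le\|E\|_{+,k}.
\]
Put $\bar a=a+\eta_{k+1}$. The first call of $\solver{k+1}$ is entered with $\|E\|_{-,k+1}\le\theta a$. It leaves the head unchanged and ends with $\|E\|_{+,k+1}\le\theta\bar a$. At this point $\|E\|_{+,k}\le2\theta^2\bar a$ and $\|E\|_{-,k}\le2\bar a$. By \eqref{P}, the operation $\pass{k}$ satisfies
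\[
\|D\|_{+,k}\le2q\bar a+\eta,\qquad\|F\|_{-,k}\le3\omega\bar a+2\eta .
\]
With $a'=5q\bar a+3\theta^2\eta$, the new error $E=D-F$ therefore satisfies
\[
\|E^0\|_{+,k}\le a',\qquad\|E\|_{-,k+1}\le\theta^{-1}\|D\|_{+,k}+\theta\|F\|_{-,k}\le a'/\theta .
\]
The second call ends with $\|E\|_{+,k+1}\le a'/\theta+\eta_{k+1}$. Hence $\|E\|_{+,k}\le2a'+\theta\eta_{k+1}\le10qa+\eta_k$.

During the first call, the induction hypothesis gives $\|E\|_{-,k}\le(N-k)\bar a$. During the second, it gives $\|E\|_{-,k}\le(N-k)(a'+\eta_{k+1})$. Both bounds are at most $(N-k)(a+\eta_k)$.
\end{proof}

\begin{theorem}\label{upper}
Assume $(H0)$--$(H2)$. Let $\gamma>\lambda$ and $N$ satisfy $q=\omega e^{2\gamma T/N}\le1/20$, with $\omega$ as in Proposition \ref{onepass}. Let $(X^*,Y^*,Z^*)$ be the solution of \eqref{fbsde}. After $J$ cycles,
\[
\sup_{t\le T}\big(\|X_t-X^*_t\|+\|\hat Y_t-Y_t^*\|\big)+\Big(\int_0^T\|\hat Z_t-Z_t^*\|^2dt\Big)^{1/2}\le K(10q)^J(1+\|\xi\|).
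\]
The condition on $q$ can always be met with $N\le C(1+T)$.
\end{theorem}

\begin{proof}
For the zero input, $E=D-\hat Y$, and standard estimates give $\sup_t\|\hat Y_t\|\le K(1+\|\xi\|)$. Apply the first inequality in \eqref{P} with an auxiliary value of $\gamma$ for which $\omega\le1/2$. It gives $\int_0^T\|E_t\|^2dt\le K(1+\|\xi\|^2)$. By \eqref{bwd}, the same argument started at any time shows, for later use, that
\begin{equation}\label{growth}
\sup_t|\cU(t,0,\delta_0)|\le K .
\end{equation}

By Proposition \ref{cycle}, after $J$ cycles we have $\|E\|_{+,0}\le K(10q)^J(1+\|\xi\|)$. Next, \eqref{fwd} and Gronwall's lemma give $\sup_t\|X_t-X_t^*\|\le K\|E\|_{+,0}$. Stability of the backward equation gives the remaining terms. For the last assertion, take $\gamma$ so large that $\omega e^2\le1/20$, and $N=\lceil\gamma T\rceil$.
\end{proof}

\section{Convergence analysis of the implemented scheme}\label{sec:scheme}

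In this section the coefficients do not depend on time, as in \cite{CCD}. The constants $C$ and $K$ may depend on $\Lambda,d,m$.

The norms in Proposition \ref{cycle} depend only on the one-time laws $[X_t,Y_t]$. After each pass we may therefore replace $(X,Y)$ by a Markov chain with the same one-time laws, in the spirit of \cite{Gy}. This removes the need for a tree.

\subsection{The scheme}
Let $n$ be a multiple of $N$, let $h=T/n\le1$ and $t_i=ih$. Let $\Delta\bar W_i$ be obtained by rounding each coordinate of $\Delta W_i=W_{t_{i+1}}-W_{t_i}$ towards zero onto $h\mathbb Z\cap[-1,1]$. Then $\Delta\bar W_i$ is centred and takes at most $(3/h)^d$ values, and
\[
|\Delta\bar W_i|\le|\Delta W_i|,\qquad\|\Delta\bar W_i-\Delta W_i\|\le Ch .
\]
Let $\Pi$ round each coordinate towards zero onto the floating-point grid $\{\pm((1+h^{3/2})^j-1):j\ge0\}$. Thus $|\Pi x|\le|x|$ and $|\Pi x-x|\le Ch^{3/2}(1+|x|)$. Put
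\[
\mathcal T_i(x,y,\nu)=\Pi\big(x+h\,b(x,y,\nu)+\sigma(x,y,\nu)\Delta\bar W_i\big).
\]

The algorithm stores laws $(\nu_i)_{i<n}$ on the grid of $\R^{d+m}$. Their first marginals satisfy $\mu_0=[\Pi\xi]$, and $\mu_{i+1}$ is the law of $\mathcal T_i(x,y,\nu_i)$ when $(x,y)\sim\nu_i$ is independent of $\Delta\bar W_i$. Initially $\nu_i=\mu_i\otimes\delta_0$.

With these laws we associate a chain. We set $X_0=\Pi\xi$, draw $Y_i$ from $\nu_i(\cdot\,|X_i)$ using a fresh uniform variable, and set $X_{i+1}=\mathcal T_i(X_i,Y_i,\nu_i)$. Then $[X_i,Y_i]=\nu_i$. The discrete $\pass{k}$ has two steps.

\begin{enumerate}
\item Starting from $\bar v_n=g(\cdot,\mu_n)$, compute backwards
\begin{align*}
z_i(x,y)&=h^{-1}\E\big[\bar v_{i+1}(\mathcal T_i(x,y,\nu_i))\Delta\bar W_i^\dagger\big],\\
v_i(x,y)&=\E\big[\bar v_{i+1}(\mathcal T_i(x,y,\nu_i))\big]+hf(x,y,z_i(x,y),\nu_i),\\
\bar v_i(x)&=\textstyle\int v_i(x,y)\,\nu_i(dy|x).
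\end{align*}
\item Put $Y_i'=Y_i$ if $t_i<r_k$, and $Y_i'=\Pi v_i(X_i,Y_i)$ otherwise. Starting from $X_0'=X_0$, define
\[
\nu_i'=[X_i',Y_i'],\qquad X'_{i+1}=\mathcal T_i(X_i',Y_i',\nu_i').
\]
Store $(\nu_i')$ in place of $(\nu_i)$.
\end{enumerate}
No simulation is involved: step (2) propagates the law of the Markov chain $(X_i,X_i')$. After $J$ cycles we run step (1) once more and return $\bar v_0$.

\subsection{Convergence error}
\begin{theorem}\label{implemented}
Assume $(H0)$--$(H1)$. There is a choice of $N\le C(1+T)$ such that, for all $\xi\in L^2(\mathcal F_0)$, $J\ge1$ and $h\le1/K$,
\[
\|\bar v_0(\Pi\xi)-\cU(0,\xi,[\xi])\|\le K\big((3/4)^J+h^{1/2}\big)(1+\|\xi\|).
\]
If $|\xi|\le1$, accuracy $\eps\le1/2$ is reached with at most $K\eps^{-(12d+5m+3)}$ arithmetic operations and evaluations of the coefficients.
\end{theorem}

Put $\hat Y_i=v_i(X_i,Y_i)$, $\hat Z_i=z_i(X_i,Y_i)$ and $\hat Y_n=g(X_n,\mu_n)$. Define $E_i$ and $D_i$ as before, and define the norms $\|\cdot\|_{\pm,k}$ by Riemann sums. For $t_i\ge r_k$, put
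\[
F_i=\cU_{t_i}(X_i')-\cU_{t_i}(X_i)-(Y_i'-\hat Y_i),
\]
so that the new error is again $D-F$. Finally, let $\mathcal M=1+\|\xi\|+(\sum_ih\|E_i\|^2)^{1/2}$.

\begin{lemma}\label{discrete}
For every pass at level $k$ and all $i$,
\begin{align}
\|D_i\|^2&\le C\sum_{l\ge i}he^{C(t_l-t_i)}\|E_l\|^2+Kh\mathcal M^2,\label{dD}\\
\|F_i\|^2&\le C\sum_{r_k\le t_l<t_i}he^{C(t_i-t_l)}\|D_l-E_l\|^2+Kh\mathcal M^2\qquad(t_i\ge r_k).\label{dF}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{growth}, $\|Y_i\|\le\|E_i\|+K+C\|X_i\|$. The discrete Gronwall lemma then gives $\max_i\|X_i\|\le K\mathcal M$.

Fix $i$ and let $j=\min(n,i+\lfloor1/h\rfloor)$. Let $(X^*,Y^*,Z^*)$ be the solution started from $X_i$ at time $t_i$, and put $M=1+\|X_i\|+\sup_t|\cU(t,0,\delta_0)|\le K\mathcal M$. Let $\E_l$ denote conditional expectation given $\xi$, the path of $W$ up to $t_l$, and the uniform variables of index at most $l$. Since $X^*$ solves a Lipschitz equation with feedback $\cU$, the solution is adapted to this filtration. We use Lemma \ref{reg} throughout.

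\emph{First step.} Let $e_l=X_l-X^*_{t_l}$, so that $e_i=0$. For $s\in[t_l,t_{l+1}]$,
\[
\|X_l-X^*_s\|+\|Y_l-Y^*_s\|\le CR_l,\qquad R_l:=\|e_l\|+\|E_l\|+Mh^{1/2}.
\]
The difference $e_{l+1}-e_l$ has three parts:
\begin{itemize}
\item the difference of the drifts, of norm at most $ChR_l$;
\item a martingale increment, which includes the quantization of $\Delta W_l$, of norm at most $Ch^{1/2}R_l$;
\item the rounding error, of norm at most $Ch^{3/2}(1+\|X_l\|+\|Y_l\|)\le ChR_l$.
\end{itemize}
Hence $\|e_{l+1}\|^2\le(1+Ch)\|e_l\|^2+Ch(\|E_l\|^2+M^2h)$, and
\begin{equation}\label{el}
\max_{i\le l\le j}\|e_l\|^2\le C\sum_{i\le l<j}h\|E_l\|^2+CM^2h .
\end{equation}

\emph{Second step.} Put
\[
y_l=\hat Y_l-Y^*_{t_l},\qquad V_l=\|y_{l+1}-\E_ly_{l+1}\|,\qquad\bar Z_l=h^{-1}\E_l\int_{t_l}^{t_{l+1}}Z_s^*ds .
\]
By construction, $h\hat Z_l=\E_l[\hat Y_{l+1}\Delta\bar W_l^\dagger]$ and $\hat Y_l=\E_l\hat Y_{l+1}+hf(X_l,Y_l,\hat Z_l,\nu_l)$. In the first identity, write $\hat Y_{l+1}=y_{l+1}+Y^*_{t_{l+1}}$ and insert the equation for $Y^*$. The drift of $Y^*$ and the replacement of $\Delta\bar W_l$ by $\Delta W_l$ each contribute at most $CMh^{3/2}$. Thus
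\[
\|\hat Z_l-\bar Z_l\|\le Ch^{-1/2}V_l+CMh^{1/2}.
\]
The second identity now gives
\[
\|y_l\|\le\|\E_ly_{l+1}\|+Ch^{1/2}V_l+ChR_l+C\int_{t_l}^{t_{l+1}}\|Z^*_s-\bar Z_l\|ds .
\]
By the Cauchy--Schwarz inequality, the sum of the first two terms is at most $(1+Ch)\|y_{l+1}\|$. We square and sum over $l$, using \eqref{el} and Lemma \ref{reg}. Since $y_i=D_i$ and $\|y_j\|\le\|D_j\|+C\|e_j\|$, we obtain
\[
\|D_i\|^2\le C\|D_j\|^2+C\sum_{i\le l<j}h\|E_l\|^2+CM^2h .
\]
Now $D_n=0$, and $t_j-t_i\ge1/2$ unless $j=n$. Iterating proves \eqref{dD}.

\emph{Third step.} By \eqref{dD}, $\max_i\|\hat Y_i\|\le K\mathcal M$, and therefore $\max_i\|X_i'\|\le K\mathcal M$. The chains $X$ and $X'$ are driven by the same noise and agree up to time $r_k$. As in the first step,
\[
\|X'_{l+1}-X_{l+1}\|^2\le(1+Ch)\|X_l'-X_l\|^2+Ch\|Y_l'-Y_l\|^2+Kh^2(\mathcal M^2+\|E_l\|^2).
\]
For $t_l\ge r_k$ we have $Y_l'-Y_l=D_l-E_l+(Y_l'-\hat Y_l)$, with $\|Y_l'-\hat Y_l\|\le Kh^{3/2}\mathcal M$. This proves \eqref{dF}.
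\end{proof}

\begin{proof}[Proof of Theorem \ref{implemented}]
By Lemma \ref{discrete}, for $\gamma\ge C$, each pass satisfies \eqref{P} with $\omega^2=C(h+1/\gamma)$ and $\eta=Ce^{\gamma T}Kh^{1/2}\mathcal M$. Fix a large constant $\gamma$ and take $N=\lceil\gamma T\rceil$. Then $q\le1/20$ for small $h$.

Consider a cycle entered with $\|E\|_{-,0}=a$, and let $\eta$ be the largest value occurring among its passes. Proposition \ref{cycle} applies, with $\eta_0\le K\eta$. Its bound on the intermediate stages gives $\eta\le Kh^{1/2}(1+\|\xi\|+a+\eta)$. For $h\le1/K$, the cycle therefore ends with
\[
\|E\|_{+,0}\le\tfrac34a+Kh^{1/2}(1+\|\xi\|).
\]
Initially $a\le K(1+\|\xi\|)$, by \eqref{growth}. The error bound follows from \eqref{dD} at $i=0$ and the identity $\bar v_0(X_0)=\E[\hat Y_0|X_0]$.

It remains to count operations. Each time step multiplies one plus the largest stored modulus by at most $C$. So all values are bounded by $\exp(CnJ2^N)$, and at most $G=Ch^{-3/2}nJ2^N$ grid points are used per coordinate. A pass costs $O(nG^{2d+m}h^{-d})$. Take $h$ of order $(\eps/K)^2$ and $J$ of order $\log(K/\eps)$.
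\end{proof}

\section{Optimality of the method}\label{sec:opt}

An \emph{algorithm} is given $b,\sigma,f$ and $\xi$, and may compute with them at no cost. It learns $g$ through adaptive \emph{queries}: it chooses a measure $\mu$ and receives the whole function $g(\cdot,\mu)$. It returns a function $\hat u$. Its error is the root mean square of $\hat u(\xi)-\cU(0,\xi,[\xi])$, taken over $\xi$ and over any internal randomization.

Fix $\lambda>0$ and $\Lambda\ge\max(1,\lambda)$. Let $Q(T,\rho,\eps)$ be the least number of queries that guarantees error at most $\eps$ for all data satisfying $(H0)$--$(H2)$ and $\|\xi\|\le1$, in all dimensions $d,m$.

\begin{theorem}\label{main}
Let $\cN=2\lambda T/\log(2/\rho)$. There is a constant $C$ such that, for $\rho\in(0,1]$, $\cN\ge C$ and $\eps\le\rho^2/C$,
\[
2^{\cN/C}\,\frac{\log(1/\eps)}{\log(2/\rho)}\le Q(T,\rho,\eps)\le2^{C\cN}\,\frac{\log(1/\eps)}{\log(2/\rho)}.
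\]
Moreover, for every $\alpha>0$ there is a constant $C_\alpha$ such that, if in addition $\rho\le1/C_\alpha$ and $\cN\ge C_\alpha$, then
\[
2^{(1-\alpha)\cN}\,\frac{\log(1/\eps)}{\log(2/\rho)}\le Q(T,\rho,\eps)\le2^{(1+\alpha)\cN}\,\frac{\log(1/\eps)}{\log(2/\rho)}.
\]
The upper bounds are attained by the algorithm of Section \ref{sec:algo}.
\end{theorem}

\subsection{Linear equations}
The lower bounds come from the following statement.

\begin{proposition}\label{linear}
Let $\rho\le1$ and $T\ge1$. Define $\beta$, $\delta$ and $n$ by
\[
\beta^2=\rho e^{-2\lambda}/5,\qquad e^{\lambda\delta}=4/\beta,\qquad n=\lfloor(T-1)/\delta\rfloor .
\]
If the integer $p\ge1$ satisfies $\beta^{2p}>2\eps$, then $Q(T,\rho,\eps)\ge p2^n$.
\end{proposition}

\begin{proof}
\emph{First step: a dyadic inequality.} For $x$ in the grid $2^{-n}\mathbb N$, let $k(x)$ be the least $k\ge0$ such that $2^kx$ is an integer. Let $s(x)$ be $\lfloor x\rfloor$ plus the number of ones after the binary point of $x$, and put $e(x)=2s(x)-k(x)$.

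Let $x<x'$ and $\kappa\in\R$. We claim that, if $k>\kappa$ at all grid points strictly between $x$ and $x'$, then
\begin{equation}\label{dyadic}
e(x')-e(x)\ge2-|k(x)-\kappa|-|k(x')-\kappa| .
\end{equation}
Let $z$ minimize $k$ over the grid points of $[x,x']$. If $k(z)\ge1$, then $x$ and $x'$ lie strictly between $z-2^{-k(z)}$ and $z+2^{-k(z)}$. Reading the binary expansions, also in the case $k(z)=0$, we find
\[
s(x')\ge s(z)+1\ \text{ if }x'>z,\qquad s(x)\le s(z)-1+k(x)-k(z)\ \text{ if }x<z .
\]
Consequently,
\[
e(x')-e(x)\ge2-(k(x)-k(z))-(k(x')-k(z)).
\]
If $z$ is an interior point, \eqref{dyadic} follows from $k(z)>\kappa$. If $z$ is an endpoint, it follows from the triangle inequality. We also record the immediate bound
\begin{equation}\label{dyadic2}
e(x')-e(x)\ge2(\lfloor x'\rfloor-\lfloor x\rfloor)-k(x)-k(x').
\end{equation}

\emph{Second step: the equation.} Let $P=p2^n$ and $M=3P^2$. Write $\R^d=\R^m$ as the sum of $P+1$ blocks $\R^M$, indexed by $i=0,\dots,P$. Put $x_i=i2^{-n}$ and $k_i=k(x_i)$. Block $i$ is given the time window $I_i=[k_i\delta,k_i\delta+1]\subset[0,T]$.

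Let $a_i(t)$ equal $-\lambda$ before $I_i$, $0$ on $I_i$, and $\lambda$ after $I_i$. Let $\mathsf W_t$ and $\mathsf L_t$ be the block-diagonal matrices with scalar entries
\[
w_i(t)=e^{-\lambda\,{\rm dist}(t,I_i)},\qquad\ell_i(t)=|I_i\cap[t,T]| .
\]
Given orthogonal matrices $O_0,\dots,O_{P-1}$, let $S$ send block $i$ to block $i+1$ by $\beta^{e(x_{i+1})-e(x_i)}O_i$, and send block $P$ to zero. Consider
\begin{gather*}
dX^i_t=\big(a_i(t)X_t^i+\rho\mathbf 1_{I_i}(t)Y_t^i\big)dt,\qquad dY^i_t=-a_i(t)Y^i_t\,dt+Z_t^i\,dW_t,\\
Y_T=\rho^{-1}\mathsf W_TS\mathsf W_T\E[X_T].
\end{gather*}
Condition $(H2)$ holds. Since $w_i'=-a_iw_i$, the solution started at time $t$ is $Y_r=\rho^{-1}\mathsf W_rSu$, where $u=\mathsf W_T\E[X_T]$ solves $u=\mathsf W_t\E[X_t]+\mathsf L_tSu$. The matrix $\mathsf L_tS$ is nilpotent, so there is a decoupling field
\[
\cU(t,x,\mu)=\mathsf U_t\int v\,d\mu(v),\qquad\mathsf U_t=\rho^{-1}\mathsf W_tS(I-\mathsf L_tS)^{-1}\mathsf W_t .
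\]

We check that $\mathsf U_t$ has operator norm at most $1$, which gives $(H0)$ and $(H1)$. Its $(j,i)$ block vanishes unless $i<j$, and then has norm
\[
\rho^{-1}w_i(t)w_j(t)\,\beta^{e(x_j)-e(x_i)}\prod_{i<l<j}\ell_l(t).
\]
Let $\kappa=(t-1)/\delta$. Then $w_i(t)\le e^\lambda(\beta/4)^{|k_i-\kappa|}$, and $\ell_l(t)=0$ unless $k_l>\kappa$. By \eqref{dyadic}, every block therefore has norm at most
\[
\tfrac15\,4^{-|k_i-\kappa|}\,4^{-|k_j-\kappa|}.
\]
If $\kappa\ge0$, a block vanishes unless $x_i$ and $x_j$ lie in the same closed dyadic interval of length $2^{-\lfloor\kappa\rfloor}$. Over such an interval,
\[
\sum_j4^{-|k_j-\kappa|}\le2+\sum_{l\ge1}2^{l-1}4^{-(l-1)}=4 .
\]
If $\kappa<0$, the same sum over $[l,l+1)$, for an integer $l$, is at most $3/2$, and \eqref{dyadic2} provides the additional factor $\beta^{2(\lfloor x_j\rfloor-\lfloor x_i\rfloor-1)_+}$. In both cases the row and column sums of the block norms are at most $1$. Schur's test gives the claim.

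\emph{Third step: each query advances by one block.} Let $\xi$ be a deterministic unit vector $\xi_0$ in block $0$, and put $\xi_{i+1}=O_i\xi_i$. Block $P$ of $Y_0$ equals $\rho^{-1}\beta^{2p}\xi_P$.

Draw the $O_i$ independently from the Haar measure, and consider an algorithm that makes $P-1$ queries. Query number $j$ reveals at most the vectors $O_iv_j^i$, $i<P$, where $v_j=\mathsf W_T\int v\,d\mu_j(v)$. We give the algorithm all of these vectors, and we call its output $v_P$. Let $V_j$ be the span of $v_1^j,\dots,v_j^j$, and put $\pi_j=\E|{\rm proj}_{V_j}\xi_j|^2$. Thus $\pi_0=0$.

Fix $j<P$. Condition on the internal randomness, on all $O_i$ with $i\ne j$, and on the first $j$ answers. Then $\xi_j$, $V_j$ and $V_{j+1}$ are known, and $O_j$ is Haar distributed subject to its values on $V_j$. Hence $O_j\,{\rm proj}_{V_j^\perp}\xi_j$ is centred, has norm at most $1$, and is isotropic in a space of dimension at least $M-j$. It follows that
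\[
\pi_{j+1}\le\pi_j+\frac{j+1}{M-j},
\]
and so $\pi_P\le1/2$. Block $P$ of the output belongs to $V_P$. The mean square error, averaged over the $O_i$, is therefore at least $\beta^{4p}/2>\eps^2$. The error thus exceeds $\eps$ for some choice of the $O_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In Proposition \ref{linear} we have $\delta>1$ and $2\lambda\delta=\log(80e^{2\lambda}/\rho)$. Hence
\[
n\ge\cN\,\frac{\log(2/\rho)}{\log(80e^{2\lambda}/\rho)}-2 .
\]
For $\eps\le\rho^2/C$ we can take $p\ge C^{-1}\log(1/\eps)/\log(2/\rho)$. Both lower bounds follow, since constant factors are absorbed into the exponent when $\cN$ is large.

For the upper bounds, fix $\alpha'\in(0,1/4)$ and apply Theorem \ref{upper} with
\[
\gamma=(1+\alpha')\lambda,\qquad N=\Big\lceil\frac{1+\alpha'}{1-2\alpha'}\,\cN\Big\rceil .
\]
Then $q\le C_{\alpha'}\rho^{2\alpha'}$, so $10q\le(\rho/2)^{\alpha'}\le1/2$ for small $\rho$. It suffices to perform
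\[
J=\Big\lceil\frac{\log(2K/\eps)}{\alpha'\log(2/\rho)}\Big\rceil\le C_{\alpha'}\,\cN\,\frac{\log(1/\eps)}{\log(2/\rho)}
\]
cycles, which use at most $J2^N$ queries. This proves the upper bounds for small $\rho$. For $\rho$ bounded away from zero, use the last assertion of Theorem \ref{upper}.
\end{proof}

\subsection{Scalar equations in fixed dimension}\label{sec:fixed}
The preceding example has a large dimension. A nonlinear construction shows that the dependence on the law is enough to force exponential cost.

\begin{theorem}\label{fixeddim}
There are universal constants $\Lambda,c,C>0$ with the following property. For $T\ge C$ and $\eps\le e^{-CT}$, there exist $b,f,\xi$, with $d=3$, $m=1$, $\sigma=0$ and $\|\xi\|\le1$, such that any deterministic algorithm with error at most $\eps$ for every $g$ satisfying $(H0)$--$(H1)$ must make at least $e^{cT}\log(1/\eps)$ queries for some such $g$.
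\end{theorem}

Put $B=32$, $\chi(s)=\min(1,(2-s)_+)$ and $\ell_k(t)=\min(1,(k+1-t)_+)$. We call a map $\phi:\R^{n+1}\to[-1,1]^{n+1}$ \emph{triangular} if it has the following form. With residuals $r_l=u_l-\phi_l(u)$,
\[
\phi_k(u)=H_k(u_0,\dots,u_k,r_{k+1},\dots,r_n),\qquad k=n,\dots,0,
\]
where the increments of $H_k$ satisfy
\begin{equation}\label{tri}
|\Delta H_k|\le\tfrac12|\Delta u_k|+\sum_{j<k}B^{k-j}|\Delta u_j|+\sum_{l>k}B^{l-k}|\Delta r_l| .
\end{equation}
By Lemma \ref{trilemma}, such a map has a unique fixed point $u^*$. We first show that $u^*$ is hard to find, and then encode $\phi$ in an FBSDE.

\begin{lemma}\label{search}
Let $N,J\ge1$ and $n=2N$. For any deterministic algorithm that evaluates $\phi$ at most $J(2^N-1)$ times, there is a triangular map for which its estimate of $u_0^*$ is wrong by at least $2^{-(N+7)J}$.
\end{lemma}

\begin{proof}
\emph{First step: a game on $\R^N$.} Put $d_k(v,v')=\max_{j<k}B^{k-j}|v_j-v_j'|$, with $d_1=0$. Let $h_k(v_1,\dots,v_{k-1})\in[-1,1]$ be $1$-Lipschitz for $d_k$. The answer to a query $v\in\R^N$ is $(G_k)_{1\le k\le N}$, computed from $s_N=0$ by
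\[
G_k=h_k(v_1,\dots,v_{k-1})\,\chi(s_k),\qquad r_k=v_k-G_k,\qquad s_{k-1}=\max(2s_k,8|r_k|).
\]
Call the query \emph{open at level $k$} if $s_k<2$. Only then does the answer involve $h_k$. A query open at level $k-1$ has $s_k<1$ and $|v_k-h_k|<1/4$.

The adversary chooses $h_k$ at the queries open at level $k$, as they occur. If $v$ is at $d_k$-distance at least $2$ from all earlier such queries, it chooses $h_k=\pm1$ with $|v_k-h_k|\ge1$. Otherwise it chooses any value in $[-1,1]$ that preserves the Lipschitz bound. Such a value exists by McShane's extension theorem, which also extends $h_k$ to the whole space at the end of the game.

We claim that among $2^N-1$ queries, none is open at level $0$. Otherwise we construct, by induction on $k$, a family of $2^k$ queries that are open at level $k$ and pairwise at $d_{k+1}$-distance at least $7$. For $k=N$ this is a contradiction.

Let $v$ belong to the family at level $k-1$. Let $v'$ be the earliest query open at level $k$ with $d_k(v,v')\le3$.
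\begin{itemize}
\item If $d_k(v,v')\ge1/4$, then $d_{k+1}(v,v')\ge8$.
\item If not, then $v'$ was at distance at least $2$ from all earlier queries open at level $k$, by minimality. So $|v_k'-h_k(v')|\ge1$, while $|v_k-h_k(v')|\le1/2$. Hence $d_{k+1}(v,v')\ge16$.
\end{itemize}
Pairs $\{v,v'\}$ that come from different members of the family are at $d_k$-distance at least $1$, hence at $d_{k+1}$-distance at least $32$. These pairs form the family at level $k$, and the claim is proved.

\emph{Second step: repetition at $J$ scales.} Write $z=u_0$ and $v_k=u_{N+k}$. Set $H_1=\dots=H_N=0$; no function will depend on $u_1,\dots,u_N$. Let $\delta_j=2^{-(N+7)j}$, and consider centres $z_0=0,z_1,\dots,z_J$ with $|z_{j+1}-z_j|\le\delta_j/16$.

For $j<J$, let $G^j_k$ be the functions of $(v_1,\dots,v_{k-1},r_{k+1},\dots,r_N)$ produced by a separate game, with arguments and values scaled by $\delta_j$. Here $r_k$ is the residual of $v_k$, and $s_0=\max_k2^{k+2}|r_k|$. Define
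\begin{align*}
\tau_j(z)&=(N+1)\big[1-\chi(2|z-z_j|/\delta_j)+\chi(|z-z_{j+1}|/\delta_{j+1})\big],\\
H_{N+k}&=\sum_{j<J}\ell_k(\tau_j(z))\,G_k^j,\\
H_0&=\sum_{j<J}(z_{j+1}-z_j)\,\chi(4|z-z_j|/\delta_j)\,\chi(s_0/\delta_j).
\end{align*}

The $j$th term of $H_{N+k}$ vanishes unless $|z-z_j|<\delta_j$ and $|z-z_{j+1}|>\delta_{j+1}$. These sets are disjoint. The Lipschitz constant of $H_{N+k}$ in $z$ is at most $(N+1)2^{N+7}\le B^{N+k}$, and its constant in $r_l$ is at most $8^{l-k}$. In $H_0$, the transition zones of the different terms are disjoint, both in $z$ and in $s_0$. Its Lipschitz constants in these two variables are at most $1/4$ and $1/16$. Hence \eqref{tri} holds. Since $|z_J-z_j|\le\delta_j/8$ for all $j$, the fixed point has $u_0^*=z_J$.

Divide the queries into $J$ phases of $2^N-1$ queries each. In phase $j$, the centres $z_0,\dots,z_j$ and the earlier games are fixed. A query with $|z-z_j|\ge\delta_j$ involves only these data. Any other query is passed to game $j$, and is answered on the assumption that $|z-z_{j+1}|\ge2\delta_{j+1}$.

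For such a query, the factors $\ell_k(\tau_j(z))$ have the form $(0,\dots,0,\ell,1,\dots,1)$. So $\phi_{N+k}$ is the answer of the game multiplied by this factor. The $j$th term of $H_0$ vanishes: either $|z-z_j|\ge\delta_j/2$, or all the factors equal $1$ and $s_0\ge2\delta_j$ by the first step. The later terms vanish too. The answer is thus determined without knowing $z_{j+1}$.

At the end of the phase, we choose $z_{j+1}$ at distance at least $2\delta_{j+1}$ from the $z$-coordinates of all queries so far. This excludes a set of measure at most $2^{N+2}\delta_{j+1}=\delta_j/32$ from an interval of length $\delta_j/8$. So there remain two admissible choices at distance at least $\delta_j/16$ from each other. For $j=J-1$, the estimate of the algorithm misses one of them by at least $\delta_{J-1}/32\ge\delta_J$.
\end{proof}

\begin{lemma}\label{embed}
Let $T=n+1$, $d=3$, $m=1$ and $\sigma=0$. There exist $b,f,\xi$, with $\|\xi\|\le e^{CT}$, and for each triangular map $\phi$ a terminal condition $g$, such that:
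\begin{enumerate}
\item $(H0)$--$(H1)$ hold with a universal constant $\Lambda$;
\item a query of $g$ can be answered from one value of $\phi$;
\item an approximation of $\cU_0(\xi)$ with error $\eps$ yields one of $u_0^*$ with error at most $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
All constants $C$ in this proof are universal.

\emph{First step: a finite set of labels.} Let $\cL=\{\pm1\}^{n+2}$, with elements $i=(i_*,i_0,\dots,i_n)$ and the uniform probability. The functions $e_k^\pm(i)=(1\pm i_*)i_k/\sqrt2$ are orthonormal in $L^2(\cL)$ and bounded by $\sqrt2$. With $\gamma=\log200$, put
\[
\psi_k(t)=e^{-\gamma\,{\rm dist}(t,[k,k+1])}\Big(\sin\big(\tfrac\pi2\ell_k(t)\big)e_k^-+\cos\big(\tfrac\pi2\ell_k(t)\big)e_k^+\Big).
\]
These functions are orthogonal, and $\sum_k|\psi_k(t)|\le C_1$ for a universal $C_1$. They all satisfy $-\dot\psi_j=L_t^*\psi_j$, where $L_t=\gamma i_*+L_t'$. Here, for $t\in(k,k+1)$, the operator $L_t'$ acts only in the plane spanned by $e_k^\pm$, where it cancels $\gamma i_*$ and generates the rotation. In particular, $L_t'$ and its adjoint are bounded from $L^2(\cL)$ to $L^\infty(\cL)$ by $C$.

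\emph{Second step: the coefficients.} Let $M=e^{C_2T}$, where $C_2$ is a large universal constant, and let $R=M^3$. Write $x=(\zeta,p)$ with $p=(p^+,p^-)$. Choose points $\zeta_i$, $i\in\cL$, in $[0,4R|\cL|]$ that are $4R$ apart. Define tent functions and an interpolation operator by
\[
\tau_i(\zeta)=(1-|\zeta-\zeta_i|/R)_+,\qquad(Iv)(\zeta)=\sum_iv(i)\tau_i(\zeta).
\]
Let $\varsigma:\R\to[-1,1]$ be $1/R$-Lipschitz and equal to $i_*$ on the support of $\tau_i$. Let $\bar y$ denote $y$ truncated at $\pm C_1$. For the law of $(\zeta,p,y)$, put $m_i=\E\tau_i(\zeta)^2$ and $m_i'=\max(m_i,1/(4|\cL|))$, and define
\[
\mathsf p(i)=\chi\Big(\frac{\|p\|}{M^2}\Big)\frac{\E[\tau_i(\zeta)p^{i_*}]}{m_i'},\qquad\mathsf y(i)=\frac{\E[\tau_i(\zeta)\bar y]}{m_i'} .
\]
The tents have disjoint supports. By the Cauchy--Schwarz inequality, $\mathsf p$ and $\mathsf y$ are therefore bounded by $CM^2$ in $L^2(\cL)$ and $C$-Lipschitz in $(p,y)\in L^2(\Omega)$. Their Lipschitz constant in $\zeta$ is at most $C|\cL|^2M^2/R\le1$.

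For $t\in[k,k+1)$, set
\begin{gather*}
b=(0,\ \gamma p^++b',\ -\gamma p^-+b'),\qquad b'=I\big(L_t'\mathsf p+\langle\psi_k(t),\mathsf y\rangle\psi_k(t)\big)(\zeta),\\
f=\gamma\varsigma(\zeta)\bar y+I(L_t'^*\mathsf y)(\zeta).
\end{gather*}
These coefficients are $C$-Lipschitz, with $C$ independent of $C_2$. Finally, put
\begin{gather*}
S(\mu)=T\min\Big(1,\ \max_i(2-4|\cL|m_i)_++(\|p\|/M-1)_+\Big),\\
g(x,\mu)=I\Big(\sum_j\ell_j(S(\mu))\,\phi_j(u(\mu))\,\psi_j(T)\Big)(\zeta),\qquad u_j(\mu)=\langle\psi_j(T),\mathsf p\rangle .
\end{gather*}
Then (2) is clear. The function $S$ is $CT/M$-Lipschitz. If $S=T$, then $g=0$. If $S<T$, then $m_i=m_i'$ for all $i$, and $\|p\|<2M$.

\emph{Third step: the decoupling field.} Fix $t$, an initial condition with law $\mu$, and a parameter $s\in[0,T]$. Put $a_j=\langle\psi_j(t),\mathsf p(\mu)\rangle$. By Lemma \ref{trilemma}, the system
\[
u_j=a_j+\ell_j(t)\ell_j(s)\phi_j(u),\qquad 0\le j\le n,
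\]
has a unique solution. Put $\varphi_j=\ell_j(s)\phi_j(u)$ and $Y_r^s=I(\sum_j\varphi_j\psi_j(r))(\zeta)$ for $r\in[t,T]$.

Let $k=\min(n,\lfloor t\rfloor)$. For fixed $s$, Lemma \ref{trilemma} gives
\[
|\Delta\varphi_j|\le100^{|j-k|+1}\max_l100^{|l-k|}|\Delta a_l| .
\]
Indeed, if $k'=\min(n,\lfloor s\rfloor)>k$, we apply the lemma at $k'$ and use that $\varphi_j=0$ for $j<k'$. Since $|\psi_j(t)|\le C\,200^{-|j-k|}$, the function $Y_t^s$ is $C$-Lipschitz in $(x,\mu)$. A change of $s$ is equivalent to a change of each $a_j$ by at most $|\Delta s|$. So $\varphi$ is $e^{CT}$-Lipschitz in $s$.

Let $X^s$ be the forward solution with input $Y^s$. Then $[X^s_T]$ is $e^{CT}$-Lipschitz in $(\mu,s)$. For $C_2$ large, the map $s\mapsto S([X_T^s])$ is thus a contraction, and its fixed point is $e^{CT}/M$-Lipschitz in $\mu$. Define $\cU(t,x,\mu)=Y^s_t$ at this fixed point. Then $\cU$ is $C$-Lipschitz, and $\cU(T,\cdot)=g$.

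We check that $(X^s,Y^s,0)$ solves \eqref{fbsde}. If $s=T$, then $Y^s$, $f$ and $g$ all vanish along this path. If $s<T$, Gronwall's lemma applied backwards gives $\|p_r\|\le e^{CT}M\le M^2$ for all $r$. Since $\zeta$ does not move, all the truncations are inactive. Therefore $\mathsf y_r=\sum_j\varphi_j\psi_j(r)$ and $-\dot Y_r^s=I(L_r^*\mathsf y_r)=f$. Moreover, for $r\in(l,l+1)$,
\[
\dot{\mathsf p}_r=L_r\mathsf p_r+\varphi_l\psi_l(r),\qquad\text{so that}\qquad\tfrac d{dr}\langle\psi_j(r),\mathsf p_r\rangle=\mathbf 1_{j=l}\,\varphi_j .
\]
Hence $u([X^s_T])=u$, which is the terminal condition. In both cases, the same $s$ and $\varphi$ solve the problem restarted at any later time $r$. By uniqueness, $Y_r^s=\cU_r(X_r^s)$. This proves (1).

Finally, take $\xi=(\zeta,0,0)$ with $\zeta$ uniform on the points $\zeta_i$. Then $m_i=1/|\cL|$ and $\|p_T\|\le e^{CT}\le M$. Hence $s=0$ and $u=u^*$. Viewing $Y_0$ as a function of the label, we get $u_0^*=\langle e_0^-,Y_0\rangle$. This proves (3).
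\end{proof}

\begin{proof}[Proof of Theorem \ref{fixeddim}]
Take $N=\lfloor(T-1)/2\rfloor$ and $n=2N$ in Lemma \ref{embed}, and extend $b$ and $f$ by zero to $[n+1,T]$. Dividing $x$ and $y$ by $e^{CT}$ preserves the Lipschitz constants and gives $\|\xi\|\le1$. By Lemma \ref{search}, more than $J(2^N-1)$ queries are needed whenever $e^{-CT}2^{-(N+7)J}>\eps$. For $\eps\le e^{-C'T}$ with $C'$ large, this allows $J\ge c\log(1/\eps)/T$. The result follows for large $T$.
\end{proof}

\begin{remark}
Both lower bounds use coefficients that depend on time, and the example in Theorem \ref{fixeddim} is only Lipschitz. We have not identified the exact constant in the exponent of \eqref{headline} when $\rho$ is of order one, nor in fixed dimension. The power of $1/\eps$ in Theorem \ref{implemented} is not optimized.
\end{remark}

\section{Appendix}

\subsection{Time regularity}
The following is a version of Zhang's $L^2$-regularity theorem \cite{Z}. The McKean--Vlasov version in \cite{RSZ2} requires slightly more than two moments of the initial condition, so we include a proof.

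\begin{lemma}\label{reg}
In the setting of Section \ref{sec:scheme}, let $(X,Y,Z)$ be the solution started from $\zeta$ at time $t_i$. Let $t_j-t_i\le1$ and $M=1+\|\zeta\|+\sup_t|\cU(t,0,\delta_0)|$. On $[t_i,t_j]$,
\[
\|X_t\|+\|Y_t\|\le CM,\qquad\|Z_t\|\le CM\ \text{a.e.},\qquad\|X_t-X_s\|+\|Y_t-Y_s\|\le CM|t-s|^{1/2}.
\]
Moreover, with $\bar Z_l=h^{-1}\E_l\int_{t_l}^{t_{l+1}}Z_sds$,
\[
\sum_{i\le l<j}\int_{t_l}^{t_{l+1}}\|Z_t-\bar Z_l\|^2dt\le CM^2h .
\]
\end{lemma}

\begin{proof}
Freeze the laws, substitute $\cU$ for $Y$ in the forward equation, and use $\cU(t_j,\cdot)$ as terminal condition. We obtain a decoupled system without mean field interaction, whose coefficients are $C$-Lipschitz in space. The bounds on $X$ and $\|Y_t\|$ follow.

Mollify the coefficients in space at a scale $\epsilon$. This changes them by at most $C\epsilon$, and it changes the solution by at most $C\epsilon$ in the usual $L^2$ norms. Let $\Sigma_t$ be the diffusion coefficient along the mollified solution. For smooth coefficients, the classical representation \cite{EPQ,Z} reads $Z_t=P_t\Sigma_t$, where $P=\nabla Y(\nabla X)^{-1}$. By It\^o's formula, $P$ solves a linear BSDE whose coefficients and terminal value are bounded by $C$. Denoting its martingale integrand by $\Gamma$, we thus have
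\[
|P_t|\le C,\qquad\E\Big[\int_t^{t_j}|\Gamma_s|^2ds\,\Big|\,\mathcal F_t\Big]\le C .
\]
Letting $\epsilon\to0$ gives the bound on $Z$, and hence the time regularity of $Y$. It follows that $\|\Sigma_t-\Sigma_{t_l}\|\le CMh^{1/2}+C\epsilon$ for $t\in[t_l,t_{l+1}]$.

The process $A_t=\sup_{t_i\le s\le t}|\Sigma_s|^2$ is adapted and increasing. Integrating by parts and using the conditional bound on $\Gamma$, we get
\[
\sum_l\sup_{t\in[t_l,t_{l+1}]}\|(P_t-P_{t_l})\Sigma_{t_l}\|^2\le C\,\E\int_{t_i}^{t_j}A_t(1+|\Gamma_t|^2)dt\le C\,\E A_{t_j}\le CM^2 .
\]
Thus $\sum_l\int_{t_l}^{t_{l+1}}\|Z_t-P_{t_l}\Sigma_{t_l}\|^2dt\le CM^2h+C\epsilon^2$. Since $\bar Z_l$ is the best approximation of $Z$ on $[t_l,t_{l+1}]$ by a variable known at time $t_l$, we conclude by letting $\epsilon\to0$.
\end{proof}

\subsection{Triangular systems}
\begin{lemma}\label{trilemma}
Let $\phi$ be triangular and $0\le k\le n$. Let $\ell_j=0$ for $j<k$, $\ell_k\in[0,1]$, and $\ell_j=1$ for $j>k$. For every $a\in\R^{n+1}$, the system $u_j=a_j+\ell_j\phi_j(u)$ has a unique solution. As $a$ varies,
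\[
|\Delta\phi_j(u)|\le100^{|j-k|+1}\max_l100^{|l-k|}|\Delta a_l| .
\]
\end{lemma}

\begin{proof}
The system says that $u_j=a_j$ for $j<k$, and that $r_j=a_j$ for $j>k$. By downward induction, it is equivalent to $u_j=a_j$ for $j<k$ together with
\[
u_j=a_j+\ell_jH_j(u_0,\dots,u_j,a_{j+1},\dots,a_n),\qquad j=k,\dots,n .
\]
Each of these equations is a contraction in $u_j$, so they can be solved in turn.

Let $\alpha=\max_l(2B)^{|l-k|}|\Delta a_l|$. For $j\ge k$, \eqref{tri} gives
\[
B^{k-j}|\Delta u_j|\le6\alpha+2\sum_{k\le i<j}B^{k-i}|\Delta u_i| .
\]
Hence $|\Delta u_j|\le6(3B)^{j-k}\alpha$. This yields $|\Delta\phi_j|\le7(3B)^{j-k}\alpha$ for $j>k$, and also $|\Delta\phi_k|\le5\alpha$ and $|\Delta r_k|\le11\alpha$. For $j<k$, \eqref{tri} gives
\[
B^{j-k}|\Delta r_j|\le4\alpha+\sum_{j<l\le k}B^{l-k}|\Delta r_l| .
\]
Hence $|\Delta\phi_j|\le|\Delta r_j|+\alpha\le16(2B)^{k-j}\alpha$. Since $3B\le100$, the lemma follows.
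\end{proof}

\end{document}
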